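\documentclass[oneside,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{iThm}{Theorem}
\renewcommand{\theiThm}{\Alph{iThm}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{RMK}[Thm]{Remark}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bfk}{\mathbf{k}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Nov}{\mathrm{Nov}}
\newcommand{\PrSt}{\mathrm{Pr^L_{st}}}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Moda}{aMod}
\DeclareMathOperator{\QCoh}{QCoh}
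\DeclareMathOperator{\QCoha}{aQCoh}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ms}{SS}

\title{Half-lines, costalks, and the global APT correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the global APT correspondence of Vaintrob and
Kuwagaki--Zhang. For an arbitrary fan, it identifies equivariant almost
quasi-coherent sheaves on the Novikov toric scheme with sheaves on a real
vector space microsupported in the fan, as symmetric monoidal categories.

The gluing step becomes an induction on the number of cones, in which
convolution with a half-line cuts a sheaf along a hyperplane separating two
cones. The affine step follows from a description of the Novikov ring as an
algebra of costalks. The proof works over commutative ring spectra.
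\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The coherent-constructible correspondence \cite{Bo,FLTZ,Ku} matches
equivariant coherent sheaves on a toric variety with certain constructible
sheaves on a real vector space. Vaintrob \cite{Va} found that one can drop
constructibility, provided that one allows real exponents on the toric side and
passes to almost mathematics. Kuwagaki and Zhang \cite{KZ} named this statement
the global APT (Almost--Persistence--Tamarkin) correspondence, and gave a proof
for all fans. \textbf{The purpose of this paper is to give a simpler proof in
the same generality.}

\subsection{The statement}

Let $N_\bR$ and $M_\bR$ be dual real vector spaces of dimension $n$. A
\emph{fan} $\Sigma$ is a finite non-empty set of closed convex polyhedral cones
in $N_\bR$ containing no line, which is closed under taking faces, and in which
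any two cones meet in a common face. Its support $|\Sigma|$ is the union of its
cones. We do not assume that $\Sigma$ is rational, simplicial or complete.

\smallskip\noindent\textbf{Symplectic geometry.}
Write $T^*M_\bR=M_\bR\times N_\bR$. For a closed cone $Z\subset N_\bR$, not
necessarily convex, put
\[
\Sh_Z\coloneqq\Sh_{M_\bR\times Z}(M_\bR)
=\{F\in\Sh(M_\bR):\ms(F)\subset M_\bR\times Z\},
\]
where $\ms$ is the microsupport. The product on this side is the convolution
$\star$. For a subgroup $H\subset M_\bR$, regarded as a discrete group acting
by translations, $\Sh_Z^H$ denotes the category of $H$-equivariant objects.

\smallskip\noindent\textbf{Algebraic geometry.}
Let $\bfk$ be a commutative ring. Each $\sigma\in\Sigma$ has a dual cone
$\sigma^\vee\subset M_\bR$, a monoid algebra
$\Lambda_{\sigma^\vee}=\bfk[\sigma^\vee]$, and an idempotent ideal
$I_{\sigma^\vee}=\bfk[\Int\sigma^\vee]$. The spectra of these algebras glue to
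the Novikov toric scheme $X_\Sigma^\Nov$, on which
$\bT^\Nov=\Spec\bfk[M_\bR]$ acts. The ideals glue to the ideal sheaf
$\mathcal I$ of a closed subscheme $\partial_\Sigma$. The category
$\QCoha(X_\Sigma^\Nov,\partial_\Sigma)$ is the Verdier quotient of
$\QCoh(X_\Sigma^\Nov)$ by the objects killed by $\mathcal I\otimes-$. Its
equivariant version is defined in the same way.

\begin{iThm}[Global APT correspondence]\label{thm:A}
Every fan $\Sigma$ gives symmetric monoidal equivalences
\[
\QCoha_{\bT^\Nov}(X_\Sigma^\Nov,\partial_\Sigma)\simeq\Sh_{|\Sigma|},
\qquad
\QCoha(X_\Sigma^\Nov,\partial_\Sigma)\simeq\Sh_{|\Sigma|}^{M_\bR}.
\]
\end{iThm}

The algebraic side is glued from affine charts by construction. The main
technical theorem of \cite{KZ} says that the sheaf side is glued in the same
way.

\begin{iThm}\label{thm:B}
For every fan $\Sigma$, the inclusions $\Sh_\sigma\subset\Sh_{|\Sigma|}$ and
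their left adjoints induce equivalences in $\PrSt$
\[
\varinjlim_{\sigma\in\Sigma}\Sh_\sigma\xrightarrow{\ \simeq\ }\Sh_{|\Sigma|}
\xrightarrow{\ \simeq\ }\varprojlim_{\sigma\in\Sigma^\op}\Sh_\sigma ,
\]
of which the second is symmetric monoidal. The same holds for $H$-equivariant
sheaves, for every subgroup $H\subset M_\bR$.
\end{iThm}

We deduce both theorems from two observations.

\begin{enumerate}[wide,label=(\alph*)]
\item \emph{A half-line removes a cone.} Let $0\neq v\in M_\bR$. Convolving a
sheaf $F$ with the fiber sequence
$1_{\bR_{\leq0}v}\to1_{0}\to1_{\bR_{<0}v}[1]$ writes $F$ as an extension of
two sheaves, microsupported on the two sides of the hyperplane $v^\perp$. If
$v^\perp$ separates two of the cones that cover $\ms(F)$, then each of the two
sheaves needs one cone fewer. By induction, every object of $\Sh_{|\Sigma|}$
is a finite extension of objects of the categories $\Sh_\sigma$
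(Proposition~\ref{prop:devissage}). Theorem~\ref{thm:B} then follows formally.

\item \emph{The Novikov ring is an algebra of costalks.} The category
$\Sh_\sigma$ consists of the modules over an idempotent algebra $A_\sigma$,
which is a convolution of half-lines. The costalks of $A_\sigma$ form the
graded algebra $\Lambda_{\sigma^\vee}$. So the costalks of any
$F\in\Sh_\sigma$ form a $\Lambda_{\sigma^\vee}$-module, and tensoring it with
$I_{\sigma^\vee}$ gives the stalks of $F$, up to a shift. This yields the
affine equivalence (Theorem~\ref{thm:affine}). It is symmetric monoidal and
natural in $\sigma$ by construction.
\end{enumerate}

\subsection{Related works and discussion}

The proof of Theorem~\ref{thm:B} in \cite[\S6.3]{KZ} starts with complete
fans. It resolves the constant sheaf on $N_\bR$ by means of a cell
decomposition of the sphere, and applies the Fourier--Sato transform to obtain
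a resolution of the convolution unit. A general fan is then embedded in a
complete one by the completion theorem for fans. The added cones are removed by
a non-characteristic deformation argument on a basis of polytopes.
Observation (a) replaces all of these steps, and it treats complete and
incomplete fans alike. The resolution of the unit, which goes back to
\cite{FLTZ}, becomes a consequence (Remark~\ref{rmk:unit}). Observation (b)
replaces the passage through the $\gamma$-topology and the Rees construction in
\cite[\S\S6.1--6.2]{KZ}.

No result of \cite{KZ} is used below. From microlocal sheaf theory we need only
the basic facts listed in Section~\ref{sec:sheaves}; the case of the microlocal
cut-off lemma that we use is proved here. From convex geometry we need the
existence of a hyperplane separating two cones of a fan.

Several ingredients are due to others. Convolution with half-lines as a
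microlocal projector, and the estimate in Lemma~\ref{lem:ideal}, come from
Tamarkin \cite{Ta} and Guillermou--Schapira \cite{GS}.
Proposition~\ref{prop:cone} and Lemma~\ref{lem:stalk} are forms of the cut-off
lemma of Kashiwara and Schapira \cite[\S3.5, Proposition~5.2.3]{KS}. The closest
precedent for (a) that we know is Guillermou's use of a cut-off functor to
split a sheaf whose microsupport lies in two cones meeting only at the origin
\cite[Proposition~3.1.10]{Gu}. The computation of morphisms between translated
cones, which underlies (b), is that of \cite{Bo,FLTZ}. An abelian version of the
affine equivalence is due to Berkouk and Petit \cite{BP}.

Our language follows Bai and Hu \cite{BH}. Building on \cite{Ku}, they treat
the sheaves $A_\sigma$ as idempotent algebras, prove descent along them for
smooth projective fans, and relate this to Vaintrob's theorem.
Lemma~\ref{lem:glue} is a version of that standard descent argument. They also
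use the monoidal pushforward from a lattice and, following Shende \cite{Sh},
the de-equivariantization of Section~\ref{sec:global}. The contribution of this
paper is the induction (a) and the use of costalks in (b).

\subsection*{Structure of the paper}
Sections~\ref{sec:sheaves} and~\ref{sec:almost} are preliminary.
Section~\ref{sec:cones} proves the affine equivalence and the gluing theorem.
Section~\ref{sec:global} combines them and adds equivariance. The gluing
argument in \S\ref{subsec:fans} does not depend on \S\ref{subsec:affine}.

\subsection*{Convention}
Categories are $\infty$-categories and functors are derived. From now on $\bfk$
may be any commutative ring spectrum; it must be discrete only where schemes or
stacks are mentioned. Sheaves take values in $\Mod(\bfk)$, and $\Hom$ is the
$\bfk$-module of morphisms. We write $\PrSt$ for the category of presentable
stable categories and colimit-preserving functors.

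\section{Sheaves, microsupport and half-lines}\label{sec:sheaves}

Sheaves on a locally compact abelian group form a presentably symmetric
monoidal category under $F\star F'=s_!(F\boxtimes F')$, where $s$ is the
addition. For a continuous homomorphism $f$, the functor $f_!$ is symmetric
monoidal. Both statements come from the six-functor formalism \cite{Vo}; see
also \cite{BH}.

For a locally closed $S\subset M_\bR$, let $1_S$ be the constant sheaf on $S$
extended by zero. The unit of $\star$ is the skyscraper $1_0$. Equivalences in
$\Sh(M_\bR)$ are detected on stalks, and base change gives
\begin{equation}\label{eq:conv}
(1_S\star F)_x\simeq\Gamma_c(x-S,F).
\end{equation}
With constant coefficients, $\Gamma_c$ vanishes on a half-open interval,
bounded or not, and it turns an inclusion of non-empty convex open sets into an
equivalence.

We use the following properties of the microsupport.
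\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} On $\bR$, we have $\ms(1_{(-\infty,0]})\subset\{\xi\leq0\}$ and
$\ms(1_{(-\infty,0)})\subset\{\xi\geq0\}$ \cite[\S5.3]{KS}.
\item\label{S2} We have $\ms(F\boxtimes F')\subset\ms(F)\times\ms(F')$. If a
smooth map $f$ is proper on the support of $F$, then
$\ms(f_!F)\subset\{(f(x),\xi):(x,\xi\circ df_x)\in\ms(F)\}$
\cite[Propositions~5.4.1, 5.4.4]{KS}.
\item\label{S3} For $0\neq v\in M_\bR$, an object of $\Sh_{v^\perp}$ is
constant on every line parallel to $v$ \cite[Proposition~5.4.5]{KS}.
\item\label{S4} Each $\Sh_Z$ is a stable subcategory closed under colimits
(\cite[Exercise~V.7]{KS}; see \cite{GV,Z1}).
\end{enumerate}
These properties hold for $\Mod(\bfk)$-valued sheaves by \cite{RS}; see also
\cite[\S2]{Z2}.

\begin{Lemma}\label{lem:ideal}
If $F\in\Sh_Z$ and $F'\in\Sh_{Z'}$, then $F\star F'\in\Sh_{Z\cap Z'}$.
\end{Lemma}
\begin{proof}
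By symmetry it suffices to show that $F\star F'\in\Sh_Z$ for every sheaf $F'$.
If $F'$ has compact support, then $s$ is proper on the support of
$F\boxtimes F'$. Since $\xi\circ ds=(\xi,\xi)$, the claim follows from
\ref{S2}. In general $F'$ is the colimit of the sheaves $F'\otimes1_B$ over
growing open balls $B$, and \ref{S4} applies.
\end{proof}

For $0\neq v\in M_\bR$, put
\[
v^+=\{\xi\in N_\bR:\langle v,\xi\rangle\geq0\},\qquad v^-=-v^+,\qquad
P_v=1_{\bR_{\leq0}v},\qquad A_v=1_{\bR_{<0}v}[1].
\]
There is a fiber sequence $P_v\to1_0\to A_v$. Applying \ref{S1} and \ref{S2}
to the map $r\mapsto rv$ gives $P_v\in\Sh_{v^-}$ and $A_v\in\Sh_{v^+}$. By
Lemma~\ref{lem:ideal}, every $F\in\Sh_Z$ therefore sits in a fiber sequence
\begin{equation}\label{eq:cut}
P_v\star F\longrightarrow F\longrightarrow A_v\star F,\qquad
P_v\star F\in\Sh_{Z\cap v^-},\quad A_v\star F\in\Sh_{Z\cap v^+}.
\end{equation}

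\begin{Lemma}\label{lem:half}
If $F\in\Sh_{v^+}$, then $F\to A_v\star F$ is an equivalence.
\end{Lemma}
\begin{proof}
We show that $F'=P_v\star F$ vanishes. It lies in $\Sh_{v^\perp}$ by
\eqref{eq:cut}, so it is constant on lines parallel to $v$. Hence
$(P_v\star F')_x=\Gamma_c(x+\bR_{\geq0}v,F')=0$ for all $x$. On the other hand,
$A_v\star P_v=0$ by \eqref{eq:conv}, because
$(x+\bR_{>0}v)\cap\bR_{\leq0}v$ is empty or a half-open interval. So
$A_v\star F'=0$ too, and $F'=0$ by \eqref{eq:cut}.
\end{proof}

\section{Idempotent algebras and almost modules}\label{sec:almost}

Let $\cD$ be a presentably symmetric monoidal stable category. A map $\one\to A$
is \emph{idempotent} if it becomes an equivalence after tensoring with $A$. We
recall the following from \cite[\S4.8.2]{HA}. Such an $A$ is a commutative
algebra in a unique way. Its modules form the full subcategory of those $E$ for
which $E\to A\otimes E$ is an equivalence. The inclusion of this subcategory
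has the left adjoint $A\otimes-$ and the right adjoint $\mathcal{H}om(A,-)$,
the internal Hom. If a commutative algebra $B$ lies in this subcategory, then
the space of algebra maps $A\to B$ is contractible.

Now let $I\to\one$ be a map inducing $I\otimes I\simeq I$, so that its cofiber
$\one/I$ is an idempotent algebra. An object is \emph{almost zero} if it is
killed by $I\otimes-$, that is, if it is a module over $\one/I$. Let $\cD^a$ be
the Verdier quotient by these objects (cf.\ \cite{GR}). The quotient functor
$(-)^a$ is symmetric monoidal, has a fully faithful right adjoint, and inverts
the same maps as $I\otimes-$. The decomposition
$I\otimes E\to E\to(\one/I)\otimes E$ shows that it restricts to an equivalence
\begin{equation}\label{eq:firm}
\{E\in\cD: I\otimes E\xrightarrow{\ \simeq\ }E\}\simeq\cD^a .
\end{equation}

We apply this to Novikov rings. Fix a dense subgroup $G\subset M_\bR$ and give
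it the discrete topology. Theorem~\ref{thm:A} needs only $G=M_\bR$. Let
$\Gr_G=(\Sh(G),\star)$ be the category of $G$-graded $\bfk$-modules
$E=(E(a))_{a\in G}$. For $\sigma\in\Sigma$, the cone $\sigma^\vee$ has non-empty
interior, and we put
\[
\Lambda_{\sigma^\vee}=\bfk[\sigma^\vee\cap G],\qquad
I_{\sigma^\vee}=\bfk[\Int\sigma^\vee\cap G].
\]
Let $\Mod_G(\Lambda_{\sigma^\vee})$ be the category of $G$-graded modules. It
is generated under colimits and shifts by the free modules
$t^a\Lambda_{\sigma^\vee}$ on one generator of degree $a\in G$.

By density, we can choose a sequence $e_j\to0$ in $G\cap\Int\sigma^\vee$ with
$e_j-e_{j+1}\in\Int\sigma^\vee$. For every face $\tau$ of $\sigma$, the set
$\Int\tau^\vee$ is the increasing union of the sets $e_j+\tau^\vee$. Therefore
\begin{equation}\label{eq:I}
I_{\tau^\vee}\simeq\varinjlim_j t^{e_j}\Lambda_{\tau^\vee},\qquad
(I_{\sigma^\vee}\otimes_{\Lambda_{\sigma^\vee}}E)(a)
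\simeq\varinjlim_j E(a-e_j).
\end{equation}
It follows that
$I_{\sigma^\vee}\otimes_{\Lambda_{\sigma^\vee}}I_{\sigma^\vee}\simeq I_{\sigma^\vee}$
and
$\Lambda_{\tau^\vee}\otimes_{\Lambda_{\sigma^\vee}}I_{\sigma^\vee}\simeq I_{\tau^\vee}$.
So the categories
$\Moda_G(\Lambda_{\sigma^\vee})\coloneqq\Mod_G(\Lambda_{\sigma^\vee})^a$ are
defined, and extension of scalars makes them a diagram indexed by $\Sigma^\op$.
We use the same notation for modules graded by a quotient of $G$.

\section{Sheaves microsupported in cones and fans}\label{sec:cones}

\subsection{Cut-off for one cone}

For $\sigma\in\Sigma$, let $C_\sigma=-\Int\sigma^\vee$. Choose non-zero
generators $v_1,\dots,v_m$ of $\sigma^\vee$, so that $\sigma=\bigcap_i v_i^+$,
and put
\[
A_\sigma=A_{v_1}\star\cdots\star A_{v_m}.
\]

\begin{Prop}\label{prop:cone}
The map $1_0\to A_\sigma$ is idempotent, and the category of
$A_\sigma$-modules is $\Sh_\sigma$. Moreover $A_\sigma\simeq1_{C_\sigma}[n]$,
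and the unit $\bfk\to\Gamma_c(M_\bR,A_\sigma)$ is an equivalence.
\end{Prop}
\begin{proof}
By Lemma~\ref{lem:ideal}, $A_\sigma\star F\in\Sh_\sigma$ for every $F$. By
Lemma~\ref{lem:half}, applied $m$ times, $F\to A_\sigma\star F$ is an
equivalence for $F\in\Sh_\sigma$, and in particular for $F=A_\sigma$. This
proves the first sentence.

We have $A_\sigma=\pi_!1_{\bR_{<0}^m}[m]$, where $\pi(r)=\sum r_iv_i$. The
linear surjection $\pi$ maps $\bR_{<0}^m$ onto $C_\sigma$, and the fibers are
convex open subsets of affine spaces of dimension $m-n$. Integration along the
fibers thus gives $A_\sigma\simeq1_{C_\sigma}[n]$. The last assertion holds
because $\Gamma_c(M_\bR,-)$ is monoidal and kills each $P_{v_i}$.
\end{proof}

For $\tau\subset\sigma$ we have $A_\tau\in\Sh_\tau\subset\Sh_\sigma$, so there
is a unique algebra map $A_\sigma\to A_\tau$. Hence $\sigma\mapsto\Sh_\sigma$
is a diagram of symmetric monoidal categories indexed by $\Sigma^\op$. Its
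transition functors $A_\tau\star-$ are left adjoint to the inclusions.

\subsection{Almost modules and costalks: the affine case}\label{subsec:affine}

Consider the continuous homomorphism $p\colon G\to M_\bR$, $p(a)=-a$. The
functor $p_!\colon\Gr_G\to\Sh(M_\bR)$ is symmetric monoidal, so its right
adjoint $p^!$ preserves commutative algebras. This right adjoint records the
costalks:
\[
(p^!F)(a)=\Hom(1_{-a},F).
\]

\begin{Lemma}\label{lem:costalk}
There is an equivalence of graded commutative algebras
$\Lambda_{\sigma^\vee}\simeq p^!A_\sigma$, natural in $\sigma\in\Sigma^\op$. It
sends $t^a$ to the composite
\[
u_a\colon 1_{-a}\longrightarrow1_{-a}\star A_\sigma\simeq1_{C_\sigma-a}[n]
\longrightarrow1_{C_\sigma}[n]
\]
of the unit and the map induced by the inclusion $C_\sigma-a\subset C_\sigma$.
\end{Lemma}
\begin{proof}
If $a\notin\sigma^\vee$, then $-a$ is outside the support of $A_\sigma$, so
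$(p^!A_\sigma)(a)=0$. If $a\in\sigma^\vee$, then $C_\sigma-a$ is a convex open
subset of $C_\sigma$, and
\[
(p^!A_\sigma)(a)\simeq\Hom(1_{-a}\star A_\sigma,A_\sigma)
\simeq\Gamma(C_\sigma-a,1_{C_\sigma})\simeq\bfk
\]
is freely generated by $u_a$.

To identify the multiplication, apply the symmetric monoidal functor
$\Gamma_c=\Gamma_c(M_\bR,-)$ to the counit $p_!p^!A_\sigma\to A_\sigma$. We
have $\Gamma_cA_\sigma=\bfk$. The functor $\Gamma_c\,p_!$ forgets the grading,
and its right adjoint sends $\bfk$ to $\bfk[G]$. We obtain algebra maps
$p^!A_\sigma\to\bfk[G]$, natural in $\sigma$, given in each degree by
$u\mapsto\Gamma_c(u)$. Since translations preserve orientation,
$\Gamma_c(u_a)$ is the identity of $\bfk$. So $u_a$ maps to $t^a$.

Thus both $p^!A_\sigma$ and $\Lambda_{\sigma^\vee}$ are obtained from $\bfk[G]$
by discarding the degrees outside $\sigma^\vee$. Discarding these degrees is
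right adjoint to the symmetric monoidal inclusion of the graded modules
concentrated in $\sigma^\vee$. Hence both algebras are terminal among the
commutative algebras over $\bfk[G]$ concentrated in $\sigma^\vee$. In
particular, for $\tau\subset\sigma$ the space of maps
$\Lambda_{\sigma^\vee}\to p^!A_\tau$ over $\bfk[G]$ is contractible. So there is
a unique map of diagrams over $\bfk[G]$, and it is an equivalence.
\end{proof}

The adjoint algebra maps $p_!\Lambda_{\sigma^\vee}\to A_\sigma$ define
colimit-preserving functors
\[
\Phi_\sigma\colon\Mod_G(\Lambda_{\sigma^\vee})\longrightarrow\Sh_\sigma,\qquad
E\longmapsto A_\sigma\otimes_{p_!\Lambda_{\sigma^\vee}}p_!E .
\]
They are symmetric monoidal functors under $\Gr_G$, and they are natural in
$\sigma$.

For the rest of this subsection we fix $\sigma$ and omit it from the notation.
The right adjoint $\Psi$ of $\Phi$ sends $F$ to $p^!F$, viewed as a module over
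$p^!A\simeq\Lambda$. We have
\begin{equation}\label{eq:PhiPsi}
\Phi(t^a\Lambda)\simeq1_{C-a}[n],\qquad (\Psi F)(a)\simeq\Gamma(C-a,F)[-n].
\end{equation}
By Lemma~\ref{lem:costalk}, $\Phi$ sends the inclusion
$t^{a+b}\Lambda\to t^a\Lambda$, for $b\in\sigma^\vee\cap G$, to the map induced
by $C-a-b\subset C-a$. So $t^b$ acts on $\Psi F$ by restriction of sections.

\begin{Lemma}\label{lem:stalk}
The functor $\Psi$ is conservative. For $a\in G$ there is an equivalence
$(I\otimes_\Lambda\Psi F)(a)\simeq F_{-a}[-n]$, natural in $F\in\Sh_\sigma$.
\end{Lemma}
\begin{proof}
Let $U$ be a convex open set, and note that $U\subset U+C$. The convex open
sets $U\cap(y-C)$ and $(U+C)\cap(y-C)$ are both non-empty exactly when
$y\in U+C$, because $C+C=C$. By \eqref{eq:conv}, the functor $A\star-$
therefore inverts $1_U\to1_{U+C}$. Hence $\Gamma(U+C,F)\simeq\Gamma(U,F)$ for
$F\in\Sh_\sigma$, and
\[
F_x\simeq\varinjlim_{U}\Gamma(U+C,F),
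\]
where $U$ runs over the convex open neighborhoods of $x$.

The sets $C-a$ that contain $x$, with $a\in G$, are cofinal among the sets
$U+C$. Indeed, each of them has this form, with $U=C-a$. Conversely, given $U$,
the non-empty open set $U\cap(x-C)$ contains a point $-a\in G$, and then
$x\in C-a\subset U+C$. So $\Psi F=0$ implies $F=0$, by \eqref{eq:PhiPsi}.

If $x=-a$ with $a\in G$, then the decreasing sequence $C-a+e_j$ is already
cofinal, since $-a+e_j\in U\cap(x-C)$ for large $j$. Thus
$F_{-a}[-n]\simeq\varinjlim_j(\Psi F)(a-e_j)$, and we conclude by \eqref{eq:I}.
\end{proof}

\begin{Thm}\label{thm:affine}
The functors $\Phi_\sigma$ induce symmetric monoidal equivalences
$\Moda_G(\Lambda_{\sigma^\vee})\simeq\Sh_\sigma$ under $\Gr_G$, natural in
$\sigma\in\Sigma^\op$.
\end{Thm}
\begin{proof}
Since $C$ is the increasing union of the sets $C-e_j$, we have
$\Phi(I)\simeq\varinjlim_j1_{C-e_j}[n]\simeq\Phi(\Lambda)$. So the monoidal
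functor $\Phi$ kills the almost zero modules. It therefore induces a symmetric
monoidal functor $\Phi^a$ on $\Moda_G(\Lambda)$, naturally in $\sigma$, with
right adjoint $\Psi^a=(-)^a\circ\Psi$.

By Lemma~\ref{lem:stalk}, $I\otimes_\Lambda\Psi$ preserves colimits, because
stalks do. Hence so does $\Psi^a$. The unit $E\to\Psi\Phi E$ is an equivalence
for $E=\Lambda$ by Lemma~\ref{lem:costalk}, and hence for each invertible
module $E=t^a\Lambda$. These modules generate, so
$\mathrm{id}\to\Psi^a\Phi^a$ is an equivalence. Finally, $\Psi^a$ is
conservative, since the conservative functor $\Psi$ factors through it. A fully
faithful functor with a conservative right adjoint is an equivalence.
\end{proof}

\subsection{Cut-off for fans}\label{subsec:fans}

We recall the separation lemma for convex polyhedral cones
\cite[Lemma~1.2.13]{CLS}, which needs no rationality. If $\sigma_1$ and
$\sigma_2$ meet in a common face, then there is $v\in M_\bR$ with
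\[
\sigma_1\subset v^+,\qquad\sigma_2\subset v^-,\qquad
\sigma_1\cap v^\perp=\sigma_1\cap\sigma_2=\sigma_2\cap v^\perp .
\]
If $\sigma_1\neq\sigma_2$, then $v\neq0$. We only use the consequence
\begin{equation}\label{eq:sep}
\sigma_1\cap v^-\subset\sigma_2,\qquad\sigma_2\cap v^+\subset\sigma_1 .
\end{equation}

\begin{Prop}\label{prop:devissage}
Every object of $\Sh_{|\Sigma|}$ is a finite iterated extension of objects of
the categories $\Sh_\sigma$, $\sigma\in\Sigma$.
\end{Prop}
\begin{proof}
Let $F\in\Sh_Z$, where $Z=\sigma_1\cup\dots\cup\sigma_r$ is a union of distinct
cones of $\Sigma$. We argue by induction on $r$, the case $r=1$ being trivial.
For $r\geq2$, choose $v\neq0$ as in \eqref{eq:sep}. Then
\[
Z\cap v^-\subset\bigcup_{i\neq1}\sigma_i,\qquad
Z\cap v^+\subset\bigcup_{i\neq2}\sigma_i .
\]
So the induction hypothesis applies to both outer terms of the fiber sequence
$P_v\star F\to F\to A_v\star F$ in \eqref{eq:cut}.
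\end{proof}

What remains is category theory. We state it abstractly because we will also
apply it to an opposite category.

\begin{Lemma}\label{lem:glue}
Let $\cC$ be a stable category, and let $\cC_\sigma$, $\sigma\in\Sigma$, be
stable full subcategories whose inclusions have left adjoints $L_\sigma$.
Suppose that $\cC_\sigma\cap\cC_\tau=\cC_{\sigma\cap\tau}$ and
$L_\sigma(\cC_\tau)\subset\cC_\tau$ for all $\sigma,\tau$, and that the
$\cC_\sigma$ generate $\cC$ under finite extensions. Then
$L=(L_\sigma)\colon\cC\to\varprojlim_{\sigma\in\Sigma^\op}\cC_\sigma$ is an
equivalence.
\end{Lemma}
\begin{proof}
The target is the category of diagrams $F_\bullet\colon\Sigma^\op\to\cC$ such
that $F_\sigma\in\cC_\sigma$, and $L_\tau F_\sigma\to F_\tau$ is an equivalence
for $\tau\subset\sigma$. The functor $L$ has the right adjoint
$F_\bullet\mapsto\varprojlim_\sigma F_\sigma$, which is a finite limit. We use
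two facts.
\begin{enumerate}[label=(\roman*)]
\item On $\cC_\tau$, the map $L_\sigma\to L_{\sigma\cap\tau}$ is an
equivalence. This holds because
$L_\sigma(\cC_\tau)\subset\cC_{\sigma\cap\tau}$.
\item Fix $\tau$, and let $D\colon\Sigma^\op\to\cC$ be a diagram in which every
map $D_\sigma\to D_{\sigma\cap\tau}$ is an equivalence. Then
$\varprojlim_\sigma D_\sigma\simeq D_\tau$. Indeed, $D$ is the right Kan
extension of its restriction to the faces of $\tau$, and $\tau$ is initial
among these.
\end{enumerate}

Given $F_\bullet$ and $\tau$, fact (i) gives
$L_\tau F_\sigma\simeq L_{\sigma\cap\tau}F_\sigma\simeq F_{\sigma\cap\tau}$. So
(ii) applies to $D_\sigma=L_\tau F_\sigma$. As $L_\tau$ is exact, we get
$L_\tau\varprojlim_\sigma F_\sigma\simeq F_\tau$. Thus the counit is an
equivalence.

If $F\in\cC_\tau$, then by (i), fact (ii) applies to $D_\sigma=L_\sigma F$. So
the unit $F\to\varprojlim_\sigma L_\sigma F$ is an equivalence for such $F$.
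Both sides are exact in $F$, so it is an equivalence for all $F\in\cC$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B} for $H=0$]
Take $\cC=\Sh_{|\Sigma|}$, $\cC_\sigma=\Sh_\sigma$ and
$L_\sigma=A_\sigma\star-$. The hypotheses of Lemma~\ref{lem:glue} hold by
Lemma~\ref{lem:ideal} and Proposition~\ref{prop:devissage}. This gives the
second equivalence.

For monoidality, consider the algebra
$A_\Sigma=\varprojlim_\sigma A_\sigma\in\Sh_{|\Sigma|}$. We have just seen that
$F\simeq A_\Sigma\star F$ for $F\in\Sh_{|\Sigma|}$, and $A_\Sigma\star-$ takes
values in $\Sh_{|\Sigma|}$. So $A_\Sigma$ is idempotent, and its category of
modules is $(\Sh_{|\Sigma|},\star)$. The functor $L$ is given by extension of
scalars along the maps $A_\Sigma\to A_\sigma$, so it is symmetric monoidal.

The inclusions also have the right adjoints
$R_\sigma=\mathcal{H}om^\star(A_\sigma,-)$. These commute with each other,
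since $\star$ is symmetric, so $R_\sigma(\cC_\tau)\subset\cC_\tau$.
Lemma~\ref{lem:glue} for $\cC^\op$ now shows that $\cC$ is the limit of the
$\cC_\sigma$ along the right adjoints of the inclusions. This limit is the
colimit in $\PrSt$ along the inclusions
\cite[Corollary~5.5.3.4, Theorem~5.5.3.18]{HTT}, which gives the first
equivalence.
\end{proof}

\begin{RMK}\label{rmk:unit}
If $\Sigma$ is complete, then $1_0\in\Sh_{|\Sigma|}$, so $A_\Sigma\simeq1_0$.
This is the resolution $1_0\simeq\varprojlim_\sigma1_{C_\sigma}[n]$ on which
the gluing arguments of \cite{BH,KZ} are based.
\end{RMK}

\section{Global APT}\label{sec:global}

\subsection{Equivariance and the proof of the correspondence}

Let $H\subset G$ be a subgroup. The category $\Gr_H$ is the group algebra of
$H$ in $\bfk$-linear presentable categories. So a $\Gr_H$-module $\cC$ is such
a category with an action of $H$, and base change along the functor that
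forgets the grading gives the homotopy orbits:
\begin{equation}\label{eq:deeq}
\cC\otimes_{\Gr_H}\Mod(\bfk)\simeq\varinjlim_{BH}\cC
\simeq\varprojlim_{BH}\cC=\cC^H .
\end{equation}
The middle equivalence is obtained by passing to right adjoints, as $BH$ is a
groupoid. Thus $\cC\mapsto\cC^H$ preserves limits and colimits, and it takes
symmetric monoidal categories and functors under $\Gr_H$ to symmetric monoidal
ones. On sheaves, $\Gr_H$ acts through $p_!$, that is, by translations, and the
resulting product on $\Sh_{|\Sigma|}^H$ is the equivariant convolution. Taking
$G=M_\bR$ and applying \eqref{eq:deeq} to the case $H=0$ completes the proof of
Theorem~\ref{thm:B}.

\begin{Thm}\label{thm:global}
Let $\bfk$ be a commutative ring spectrum, $\Sigma$ a fan, $G\subset M_\bR$ a
dense subgroup and $H\subset G$ any subgroup. There is a symmetric monoidal
equivalence
\[
\varprojlim_{\sigma\in\Sigma^\op}\Moda_{G/H}(\Lambda_{\sigma^\vee})
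\simeq\Sh_{|\Sigma|}^H .
\]
\end{Thm}
\begin{proof}
Theorems~\ref{thm:affine} and~\ref{thm:B} give symmetric monoidal equivalences
under $\Gr_G$
\[
\varprojlim_\sigma\Moda_G(\Lambda_{\sigma^\vee})\simeq
\varprojlim_\sigma\Sh_\sigma\simeq\Sh_{|\Sigma|}.
\]
This is the case $H=0$. Now apply \eqref{eq:deeq}. Since $H$ acts freely on
$G$, this functor takes $\Gr_G$ to $\Gr_{G/H}$. It therefore takes $\Mod_G(B)$
to $\Mod_{G/H}(B)$ for every graded commutative algebra $B$
\cite[Theorem~4.8.4.6]{HA}. The category of almost modules is the cofiber in
$\PrSt$ of
$\Mod_G(\Lambda_{\sigma^\vee}/I_{\sigma^\vee})\to\Mod_G(\Lambda_{\sigma^\vee})$.
As \eqref{eq:deeq} preserves cofibers and limits, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $G=M_\bR$, and put $\cD_\sigma=\Mod_{G/H}(\Lambda_{\sigma^\vee})$. By
Zariski descent, $\cD=\varprojlim_\sigma\cD_\sigma$ is
$\QCoh_{\bT^\Nov}(X_\Sigma^\Nov)$ for $H=0$, and $\QCoh(X_\Sigma^\Nov)$ for
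$H=M_\bR$. The ideal sheaf $\mathcal I$ is the family $(I_{\sigma^\vee})$, and
the left-hand sides in Theorem~\ref{thm:A} are the categories $\cD^a$. The
symmetric monoidal functor $\cD^a\to\varprojlim_\sigma\cD_\sigma^a$ is an
equivalence: by \eqref{eq:firm}, both sides are the category of families
$(E_\sigma)\in\cD$ with $I_{\sigma^\vee}\otimes E_\sigma\simeq E_\sigma$ for
all $\sigma$. Now apply Theorem~\ref{thm:global}.
\end{proof}

\subsection{Variants}

Theorem~\ref{thm:global} also contains the versions for dense subgroups and for
root stacks in \cite[\S7.4]{KZ}. Taking $H=0$ or $H=G$ gives the correspondence
for Novikov rings with exponents in a dense subgroup $G$.

Suppose next that $\bfk$ is discrete and that $\Sigma$ is rational, with
character lattice $M$, and take $G=M_\bQ$ and $H=M$. The infinite root stack of
the toric variety $X_\Sigma$ is covered by the quotients of
$\Spec\bfk[\sigma^\vee\cap M_\bQ]$ by the Cartier dual of $M_\bQ/M$
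\cite[Proposition~3.10]{TV}. Quasi-coherent sheaves on these quotients are
$M_\bQ/M$-graded modules. On the other side, $M$-equivariant sheaves on $M_\bR$
are sheaves on the torus $M_\bR/M$, and the microsupport condition is local. So
Theorem~\ref{thm:global} becomes the symmetric monoidal equivalence
\[
\QCoha\bigl(\sqrt[\infty]{X_\Sigma},\sqrt[\infty]{\partial_\Sigma}\bigr)
\simeq\Sh_{(M_\bR/M)\times|\Sigma|}(M_\bR/M).
\]

\end{document}
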